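\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\ud}{\mathrm d}
\newcommand{\ba}{\bar a}

\title[Nonlinear memory effects and Tartar's series]{Nonlinear memory effects in homogenization and the convergence of Tartar's series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization; Memory effects; Volterra equations; Young measures; Summability}
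\subjclass[2020]{35B27, 45D05, 34E10, 40G10}

\begin{document}

\begin{abstract}
We study the weak limit of the solutions to $\partial_tu_n+a_nu_n^2=f$ when the coefficients $a_n$ oscillate in space. Tartar proposed for this limit an effective equation whose memory term is a formal series of multiple time integrals. We answer the question of its convergence. The series converges geometrically, uniformly in time and in the nonnegative data, when the relative amplitude of the oscillations is at most $1/20$. It can diverge as soon as the contrast exceeds $2$. For time-independent coefficients of arbitrary contrast, we show that explicit weights, which depend only on the contrast, restore geometric convergence, again uniformly in time and in the data. In both convergent regimes, the truncated equations are globally well posed and their solutions tend to the homogenized limit. An example shows that the weighted sums can be unbounded when the coefficients depend on time.
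\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the weak limits of solutions to
\begin{equation}\label{eq:micro}
\partial_tu_n(t,x)+a_n(t,x)\,u_n(t,x)^2=f(t,x),\qquad u_n(0,x)=v(x).
\end{equation}
Here $x$ ranges over a bounded open set $\Omega\subset\R^d$, the data satisfy $f\ge0$ and $v>0$, and the coefficients $a_n$ take their values in $[\alpha,\beta]\subset(0,\infty)$. We call $\kappa=\beta/\alpha$ the \emph{contrast}. When $a_n$ and $u_n$ converge weakly to $\ba$ and $u$, the limit $u$ does not in general solve \eqref{eq:micro} with the coefficient $\ba$. The problem is to find an equation for $u$ that depends on the sequence $(a_n)$ but not on the data.

For the linear equation $\partial_tu_n+a_nu_n=f$, the answer is well known: the limit equation contains a memory term. \citet{T89} identified this term for time-independent coefficients, as a convolution with a nonnegative kernel. Time-dependent coefficients were studied by \citet{M84} and \citet{T90}, transport equations by \citet{AHZ89}, and second-order equations by \citet{An93}; see also \citet{HMS20}. Nonlinear memory terms have been found in other settings, for instance by \citet{DGSZ19}, where the memory is carried by an auxiliary differential equation.

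Equation \eqref{eq:micro} is the model on which \citet{T90} raised the nonlinear question, see also \citet[Chapter 24]{T09}. Writing $a_n=\ba+\theta b_n$ and expanding in the amplitude $\theta$, one arrives at the formal equation
\begin{equation}\label{eq:formal}
\partial_tu+\ba u^2+\sum_{k\ge2}\theta^kM_k[u]=f,
\end{equation}
where $M_k[u]$ is a finite sum of multiple integrals over the past of $u$, weighted by correlations of $(b_n)$. The computation of these terms was taken up by \citet{AL01}. As far as we know, the convergence of the series has remained open, as has its meaning when the oscillations are not small.

The difficulty is that \eqref{eq:formal} expresses $f$ in terms of $u$. To sum the series, one has to keep $u$ fixed, let $\theta$ vary in $\C$, and find the forcing that produces $u$ at each amplitude. This forcing has no reason to be nonnegative, so the underlying Riccati equations may blow up. Analytic dependence on parameters therefore gives only a radius of convergence that depends on the data and on the time horizon.

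We first remove this dependence. In Theorem~\ref{thm:small}, we show that the series converges on the whole half-line, for all data, as soon as the relative amplitude is at most $1/20$. Some restriction is necessary: by Theorem~\ref{thm:counter}, for every $\kappa>2$ there is a two-phase laminate for which the series diverges.

We then turn to large oscillations. Our main result, Theorem~\ref{thm:main}, states that for time-independent coefficients \emph{of any contrast},
\[
\partial_tu+\ba u^2+\lim_{N\to\infty}\sum_{k=2}^Np_{N,k}\,M_k[u]=f,
\]
where the amplitude has been absorbed in $b_n$, and where the weights $p_{N,k}\in[0,1]$ are explicit and depend only on $\kappa$. In particular:
\begin{itemize}
\item the terms $M_k$ determine the effective equation even when their sum diverges;
\item the equations truncated at order $N$ approximate $u$ with a relative error that is geometric in $N$, uniformly in time;
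\item the memory term has a sign and is monotone in the past of $u$, as in the linear case (Corollary~\ref{cor:sign}).
\end{itemize}

The main step is to show that the forcing which produces a given $u$ can only increase when the amplitude is lowered. It then stays nonnegative, and this rules out blow-up. The monotonicity comes from a class of functions with one sign change that is invariant under the linearized equation. The induction that proves this invariance is due to \citet[Theorem 2.11]{Al25} for mixtures of exponentials and to \citet[Theorem 3.4]{AAS25} for time-dependent ordered rates, in their work on Volterra kernels that preserve nonnegativity. The sign property itself goes back to \citet{K28}.

Section~\ref{S:main} states the results. Section~\ref{S:examples} treats mixtures with two or three phases and contains the counterexamples. The convergence theorems are proved in Section~\ref{S:proofs}, using the linear estimates of Section~\ref{S:sign}. The appendix contains the reduction to Young measures.

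\textbf{Notation.} A prime denotes the time derivative, and differential equations hold for almost every time. Given a probability space $(\cK,\nu)$ and a bounded measurable function $h$ on $\cK$, we set
\[
\E h=\int h\,\ud\nu,\qquad Qh=h-\E h,\qquad \|h\|=\sup_{\cK}|h|.
\]
For real $h$, we write $h^\pm=\max(\pm h,0)$.

\section{Main results}\label{S:main}

Since $x$ is only a parameter in \eqref{eq:micro}, the limit can be described one point at a time.

\begin{definition}\label{def:mixture}
A \emph{mixture} is a probability space $(\cK,\nu)$ together with a measurable function $A:\R_+\times\cK\to[\alpha,\beta]$. It is \emph{autonomous} if $\cK=[\alpha,\beta]$ and $A(t,\omega)=\omega$. We write
\[
\ba(t)=\E A(t),\qquad B=A-\ba,\qquad A^\theta=\ba+\theta B\quad(\theta\in\C).
\]
\end{definition}

The following assumption is in force throughout the paper.

\begin{assumption}\label{ass:data}
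The function $f:\R_+\to\R_+$ is measurable and locally bounded, and $v>0$.
\end{assumption}

For each $\omega\in\cK$, let $U(\cdot,\omega)$ be the solution of
\begin{equation}\label{eq:U}
U'+AU^2=f,\qquad U(0)=v,
\end{equation}
and set $u=\E U$. We have $0<U(t)\le v+\int_0^tf$, so that $U$ is global. The next lemma is standard, and we recall its proof in Appendix~\ref{A:young}.

\begin{lemma}\label{lem:young}
Let $a_n:\R_+\times\Omega\to[\alpha,\beta]$ be measurable. There are a subsequence and mixtures $(\cK,\nu_x,A)$, $x\in\Omega$, with the following property. Let $v>0$ be bounded and measurable, and let $f\ge0$ be measurable and bounded on each $[0,T]\times\Omega$. Then, for every $t$, the solution $u_n(t,\cdot)$ of \eqref{eq:micro} converges weakly-$*$ in $L^\infty(\Omega)$ to $x\mapsto\int U(t,\omega)\,\nu_x(\ud\omega)$, where $U$ solves \eqref{eq:U} with the data $f(\cdot,x)$ and $v(x)$. If the $a_n$ do not depend on time, the mixtures can be taken autonomous.
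\end{lemma}

From now on we fix a mixture, and we call $u$ the \emph{homogenized solution}.

\subsection{The effective equation and its expansion}

For $w\in C([0,T],\R)$ and $\theta\in\C$, let $Z^\theta[w]$ be the maximal solution of
\begin{equation}\label{eq:Z}
Z(t)=-\int_0^tQ\bigl[A^\theta(s)\,(w(s)+Z(s))^2\bigr]\,\ud s
\end{equation}
with values in the bounded measurable functions on $\cK$. The integral is taken for each $\omega$. Note that $\E Z=0$. As long as $Z=Z^\theta[w]$ exists, we set
\begin{equation}\label{eq:M}
M^\theta[w]=\E\bigl[A^\theta(w+Z)^2\bigr]-\ba w^2=\E\bigl[\ba Z^2+\theta B(w+Z)^2\bigr],
\end{equation}
and we write $M=M^1$. The value $M^\theta[w](t)$ depends only on the mixture and on $w|_{[0,t]}$. If $w$ is Lipschitz, then $W=w+Z^\theta[w]$ satisfies
\begin{equation}\label{eq:W}
W'+A^\theta W^2=w'+\ba w^2+M^\theta[w],\qquad W(0)=w(0),\qquad \E W=w.
\end{equation}

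Let $\Theta_T(w)$ be the set of $\theta\in\C$ for which $Z^\theta[w]$ exists on $[0,T]$. The right-hand side of \eqref{eq:Z} is polynomial in $(\theta,Z)$, so the Cauchy--Lipschitz theory in Banach spaces gives the following facts.
\begin{enumerate}
\item[(F1)] The set $\Theta_T(w)$ is open and contains $0$, with $Z^0=0$. On this set, $Z^\theta[w]$ and $M^\theta[w]$ are holomorphic in $\theta$ for the supremum norms on $[0,T]\times\cK$ and on $[0,T]$.
\item[(F2)] If $\theta_j\in\Theta_T(w)$ tends to $\theta$ and the functions $Z^{\theta_j}[w]$ are uniformly bounded on $[0,T]\times\cK$, then $\theta\in\Theta_T(w)$.
\end{enumerate}

The next statement is an elementary instance of the projection method of \citet{Z60}.

\begin{prop}\label{prop:eff}
The homogenized solution satisfies $1\in\Theta_T(u)$ for all $T>0$, and
\begin{equation}\label{eq:eff}
u'+\ba u^2+M[u]=f,\qquad u(0)=v.
\end{equation}
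It is the only Lipschitz function on $[0,T]$ with these properties.
\end{prop}

\begin{proof}
Averaging \eqref{eq:U} gives $u'+\E[AU^2]=f$. Hence $U-u$ solves \eqref{eq:Z} with $\theta=1$ and $w=u$, and \eqref{eq:eff} follows. If $w$ is another solution, then $w+Z^1[w]$ solves \eqref{eq:U} by \eqref{eq:W}. It is thus equal to $U$, and $w=\E U$.
\end{proof}

This description still requires solving one equation for each $\omega$. The purpose of \eqref{eq:formal} is to replace it by explicit integrals.

\begin{definition}\label{def:series}
\emph{Tartar's series} is $\sum_kM_k[w]$, where $M_k[w]$ is the coefficient of $\theta^k$ in the Taylor expansion of $M^\theta[w]$ at $0$. Its partial sums are $S_N[w]=\sum_{k\le N}M_k[w]$.
\end{definition}

Let $G(t,s)=\exp(-2\int_s^t\ba w)$. Expanding \eqref{eq:Z} and \eqref{eq:M} gives the recursion $W_0=w$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
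\begin{gathered}
P_k=\ba\sum_{i=1}^{k-1}W_iW_{k-i}+B\sum_{i=0}^{k-1}W_iW_{k-1-i},\\
M_k[w]=\E P_k,\qquad W_k(t)=-\int_0^tG(t,s)\,QP_k(s)\,\ud s.
\end{gathered}
\end{equation}
Thus $M_0=M_1=0$ and, with $C(t,s)=\E[B(t)B(s)]$,
\begin{align*}
M_2[w](t)={}&-2w(t)\int_0^tG(t,s)\,C(t,s)\,w(s)^2\,\ud s\\
&+\ba(t)\int_0^t\!\!\int_0^tG(t,s)\,G(t,r)\,C(s,r)\,w(s)^2w(r)^2\,\ud s\,\ud r.
\end{align*}
In general, $M_k$ involves the mixture only through $\ba$ and the moments of $B$ of order at most $k$. It is defined for all continuous $w$, it is causal, and it is Lipschitz on bounded sets for the supremum norm.

\subsection{Convergence and resummation}

Our first theorem allows any dependence on time.

\begin{theorem}\label{thm:small}
Assume that $|B|\le\gamma\,\ba$ for some $\gamma\in(0,1/20]$. Then, on $\R_+$,
\[
|M_k[u]|\le\frac{(19\gamma)^k}{15}\,\ba u^2\qquad\text{and}\qquad M[u]=\sum_{k\ge2}M_k[u].
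\]
If $(19\gamma)^{N+1}\le1/400$, the equation $w'+\ba w^2+S_N[w]=f$, $w(0)=v$, has a unique solution on $\R_+$, and $|w-u|\le4(19\gamma)^{N+1}u$.
\end{theorem}

\begin{proof}
See Section~\ref{S:proofs}.
\end{proof}

The assumption holds in particular when $\kappa\le21/20$.

\begin{remark}\label{rk:unique}
Any derivation of \eqref{eq:formal} leads to the terms \eqref{eq:rec}. To see this, let $u_\theta$ be the homogenized solution of the mixture $A^\theta$, for small real $\theta$. Suppose that continuous maps $\widetilde M_k:W^{1,\infty}(0,T)\to L^\infty(0,T)$ satisfy, for all $N$ and all data,
\[
u_\theta'+\ba u_\theta^2+\sum_{k\le N}\theta^k\widetilde M_k[u_\theta]=f+o(\theta^N).
\]
By Theorem~\ref{thm:small}, so do the $M_k$. Let $\mathcal O$ be the open set of $w>0$ with $\operatorname{ess\,inf}(w'+\ba w^2)>0$. Each $w\in\mathcal O$ is the limit of $u_\theta$ in $W^{1,\infty}$ for suitable data. If $\widetilde M_k=M_k$ on $\mathcal O$ for $k<N$, we subtract the two expansions, divide by $\theta^N$ and let $\theta\to0$. This gives $\widetilde M_N=M_N$ on $\mathcal O$.
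\end{remark}

We now define the weights. For $L>0$, let $\varrho=1-e^{-L}$ and
\begin{equation}\label{eq:weights}
p_{N,k}=\frac1{L^k}\sum_{\substack{j_1,\dots,j_k\ge1\\ j_1+\dots+j_k\le N}}\frac{\varrho^{\,j_1+\dots+j_k}}{j_1\cdots j_k},\qquad S_{N,L}[w]=\sum_{k=2}^Np_{N,k}\,M_k[w].
\end{equation}
Since $\sum_{j\ge1}\varrho^j/j=L$, each $p_{N,k}$ lies in $[0,1]$ and increases to $1$ as $N\to\infty$. By construction, $S_{N,L}[w]$ is the sum of the Taylor coefficients of order at most $N$ of
\begin{equation}\label{eq:psi}
\zeta\longmapsto M^{\psi(\zeta)}[w],\qquad\text{where }\ \psi(\zeta)=-\frac1L\log(1-\varrho\zeta).
\end{equation}
Summation by a change of variable is classical, see \citet{H49}, and a logarithmic map of this kind is used in \citet[Section 2.2]{Ba16}. We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let the mixture be autonomous, with any contrast $\kappa$, and let $L=2000\,\kappa^{10}$. There are constants $C$, $N_0$ and $R>1$, depending only on $\kappa$, such that
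\[
\bigl|M[u]-S_{N,L}[u]\bigr|\le CR^{-N}\alpha u^2\quad\text{on }\R_+,\qquad N\ge1.
\]
For $N\ge N_0$, the equation $w'+\ba w^2+S_{N,L}[w]=f$, $w(0)=v$, has a unique solution on $\R_+$, and $|w-u|\le CR^{-N}u$.
\end{theorem}

\begin{proof}
See Section~\ref{S:proofs}.
\end{proof}

The proof also yields the nonlinear counterpart of the positivity of the memory kernel.

\begin{corollary}\label{cor:sign}
Let the mixture be autonomous. Then
\[
-\Bigl(\ba-\frac1{\E[1/A]}\Bigr)u^2\le M[u]\le0.
\]
Let $\tilde u$ be the homogenized solution for other data satisfying Assumption~\ref{ass:data}. If $u\le\tilde u$ on $[0,t]$ and $u(t)=\tilde u(t)$, then $M[\tilde u](t)\le M[u](t)$.
\end{corollary}

Finally, neither the weights nor the autonomy can be dropped from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:counter}
Let $f=0$ and $v=1$.
\begin{enumerate}
\item[(i)] If $\beta>2\alpha$, there is an autonomous mixture with two phases such that
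\[
\limsup_{k\to\infty}|M_k[u](t)|^{1/k}>1\quad\text{for all large enough }t.
\]
\item[(ii)] There is a time-dependent mixture with three phases such that, for every $L>0$, the sequence $(S_{N,L}[u])_N$ is unbounded in $L^\infty(0,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{S:examples}.
\end{proof}

\begin{remark}
We have not optimized the constants, and our value of $R$ is very close to $1$. The supremum of the contrasts for which the unweighted series always converges lies in $[21/20,2]$. We do not determine it.
\end{remark}

\section{Explicit mixtures and counterexamples}\label{S:examples}

In this section $\cK$ is finite, and we discard the points of $[\alpha,\beta]$ that carry no mass. This does not change the $M_k$. Such mixtures arise from the laminates $a_n(t,x)=A(t,\omega(nx_1))$, where $\omega(\cdot)$ is a periodic step function.

\subsection{Two phases}

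We begin with a case where no weights are needed.

\begin{example}
Let $A=\ba\pm b$ with probability $1/2$ each, where $0<b<\ba$ are constants. Then $Z^\theta[u]=\mp y^\theta$, with
\[
y^\theta(t)=\theta b\int_0^tG(t,s)\bigl(u(s)^2+y^\theta(s)^2\bigr)\,\ud s,\qquad M^\theta[u]=\ba\,(y^\theta)^2-2\theta b\,u\,y^\theta,
\]
and $G$ computed with $w=u$. The Taylor coefficients of $y^\theta$ are nonnegative. By induction on $N$, the sum of the first $N$ of them is at most $y^1$, which is finite by Proposition~\ref{prop:eff}. Hence Tartar's series converges absolutely to $M[u]$, whatever the contrast.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
Let $\nu=p\,\delta_\beta+q\,\delta_\alpha$ with $q=1-p$, and take $p>0$ so small that $\beta>2\ba$. Write $a_1=A^\theta(\beta)$, $a_2=A^\theta(\alpha)$ and $D=Z^\theta(\beta)-Z^\theta(\alpha)$. Then $D(0)=0$ and
\begin{align}
D'&=a_2(u-pD)^2-a_1(u+qD)^2=:k_0+k_1D+k_2D^2,\label{eq:D}\\
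M^\theta[u]&=p\,a_1(u+qD)^2+q\,a_2(u-pD)^2-\ba u^2.\label{eq:MD}
\end{align}
Set $\theta_0=-\ba/(\beta-\ba)\in(-1,0)$. For $\theta=\theta_0$ we have $a_1=0$ and $a_2>0$, so $D$ is nondecreasing and positive for $t>0$. Since $u(t)\to0$, a global solution would eventually satisfy $D'\ge a_2p^2D^2/4$. Therefore $D$ tends to $+\infty$ at some finite time $t_0$.

For general $\theta$, we have $D=X/Y$, where
\[
X'=k_1X+k_0Y,\qquad Y'=-k_2X,\qquad (X,Y)(0)=(0,1).
\]
The functions $X(t)$ and $Y(t)$ are entire in $\theta$ and have no common zero. For real $\theta$, let $\chi(t,\theta)$ be the continuous angle such that $(X,Y)$ is a positive multiple of $(\sin\chi,\cos\chi)$ and $\chi(0,\theta)=0$. When $\chi=\pi/2$, we have $\chi'=k_2$. As $k_2=a_2p^2>0$ for $\theta=\theta_0$, it follows that $\chi(t,\theta_0)\ge\pi/2$ for $t\ge t_0$. On the other hand, $\chi(t,0)=0$.

For each $t\ge t_0$, the meromorphic function $\theta\mapsto X(t)/Y(t)$ thus has a pole in $[\theta_0,0)$. The coefficient of $D^2$ in \eqref{eq:MD} is $pq(qa_1+pa_2)$, which is positive on $[\theta_0,0]$. So the meromorphic continuation of $M^\theta[u](t)$ has a pole there too, and the radius of convergence at $0$ is at most $|\theta_0|<1$.
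\end{proof}

\subsection{Three time-dependent phases}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
Give the three phases the masses $(1-\varepsilon)/2$, $(1-\varepsilon)/2$ and $\varepsilon$. Let their coefficients be $(1,3,2)$ on $[0,1)$ and $(2,2,K)$ on $[1,\infty)$, with $K\ge3$. We write
\[
(U_1,U_2,U_3)=u+Z^\theta[u],\qquad f^\theta=u'+\ba u^2+M^\theta[u].
\]

We first show that some $\theta\in(0,1)$ lies outside $\Theta_2(u)$, for suitable $K$ and $\varepsilon$. Start with $\varepsilon=0$, in which case the third phase does not act on the other two. On $[1,2]$ we have $f^0=-2\,\E[(U-u)^2]<0$. By (F1), we can fix $\theta\in(0,1)$ and $c>0$, independently of $K$, such that $U_3$ exists on $[0,1]$, $U_1$ and $U_2$ stay in $(0,2)$ on $[0,2]$, and $f^\theta\le-c$ on $[1,2]$. For $t\ge1$, \eqref{eq:W} gives
\[
U_3'\le-c-\bigl(2+\theta(K-2)\bigr)U_3^2 .
\]
We fix $K$ so large that $U_3$ tends to $-\infty$ before time $3/2$. Set
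\[
m=\tfrac12(U_1+U_2),\qquad d=U_1-U_2,\qquad y=m-U_3 .
\]
Then $y(t_1)>20$ and $|d(t_1)|<2$ for some $t_1\in(1,3/2)$. By continuous dependence, these inequalities remain true for some $\varepsilon\in(0,1/10]$, which we now fix.

For $t\ge t_1$, the values of $A^\theta$ are $(a,a,a_3)$ with $2\le a\le a_3$. Moreover $m=u+\varepsilon y$, $U_3=u-(1-\varepsilon)y$ and $0<u\le1$. As long as $y\ge20$, we have $m>0$, so the equation $d'=-2amd$ gives $|d|<2$. Hence
\[
y'=a_3U_3^2-a\Bigl(m^2+\frac{d^2}4\Bigr)\ge a\Bigl(y\bigl((1-2\varepsilon)y-2u\bigr)-1\Bigr)\ge y^2 .
\]
So $y$ blows up before time $2$, and $\theta\notin\Theta_2(u)$.

Let $\theta_*\in(0,1)$ be the smallest positive number outside $\Theta_2(u)$. Suppose that $(S_{N,L}[u])_N$ is bounded in $L^\infty(0,2)$. Then
\[
F(\zeta)=(1-\zeta)\sum_{N\ge0}S_{N,L}[u]\,\zeta^N
\]
is holomorphic in the unit disc and bounded on $[0,1)$. It equals $M^{\psi(\zeta)}[u]$ near $0$, and therefore for all $\zeta\in[0,1)$ with $\psi(\zeta)<\theta_*$. As $\psi$ is an increasing bijection of $[0,1]$, the functions $f^\theta$, $0\le\theta<\theta_*$, are bounded in $L^\infty(0,2)$. By \eqref{eq:W}, the $U_i$ are then uniformly bounded from above. Their mean is $u$ and each phase has positive mass, so they are also uniformly bounded from below. By (F2), $\theta_*\in\Theta_2(u)$, which is a contradiction.
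\end{proof}

\section{Proofs of Theorems~\ref{thm:small} and~\ref{thm:main}}\label{S:proofs}

\subsection{A priori estimates}

We use repeatedly the comparison principle for the scalar equation $W'+AW^2=g$. It holds because the difference of a supersolution and a subsolution satisfies a linear differential inequality.

\begin{lemma}\label{lem:ratio}
Let $k\ge1$ be such that $A(t,\omega)\le kA(t,\tilde\omega)$ for all $t,\omega,\tilde\omega$. Then $U(t,\tilde\omega)\le kU(t,\omega)$, and consequently
\[
\frac uk\le U\le ku,\qquad \E[U^2]\le\frac{(1+k)^2}{4k}\,u^2 .
\]
\end{lemma}

\begin{proof}
The function $V=U(\cdot,\tilde\omega)/k$ satisfies $V'+A(\cdot,\omega)V^2\le f/k\le f$ and $V(0)\le v$. Hence $V\le U(\cdot,\omega)$. If $m_-$ and $m_+\le km_-$ are the infimum and the supremum of $U(t,\cdot)$, then
\[
\E[U^2]\le(m_-+m_+)u-m_-m_+\le\frac{(m_-+m_+)^2}{4m_-m_+}\,u^2\le\frac{(1+k)^2}{4k}\,u^2.\qedhere
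\]
\end{proof}

The next lemma turns an error in the memory term into an error in the solution.

\begin{lemma}\label{lem:stab}
Let $S$ be a finite linear combination of the $M_k$ with real coefficients, and let $0<2\varepsilon<\delta\le1/2$. Assume that, for every $T$ and every continuous $w$ with $|w-u|\le\delta u$ on $[0,T]$, we have $1\in\Theta_T(w)$ and
\[
|M[w]-S[w]|\le\varepsilon AU^2\quad\text{on }[0,T]\times\cK .
\]
Then $w'+\ba w^2+S[w]=f$, $w(0)=v$, has a unique solution on $\R_+$, and $|w-u|\le2\varepsilon u$.
\end{lemma}

\begin{proof}
Since $S$ is causal and Lipschitz on bounded sets, there is a unique maximal solution $w$, and it can be continued as long as it stays bounded. Suppose that $|w-u|\le\delta u$ on $[0,T]$. By \eqref{eq:W}, the function $W=w+Z^1[w]$ solves $W'+AW^2=f+r$, where $r=M[w]-S[w]$. For $\eta=2\varepsilon$, we have
\[
\bigl((1\pm\eta)U\bigr)'+A\bigl((1\pm\eta)U\bigr)^2=(1\pm\eta)f\pm\eta(1\pm\eta)AU^2 .
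\]
As $f\ge0$ and $|r|\le\eta(1-\eta)AU^2$, these two functions are a supersolution and a subsolution. Hence $|W-U|\le\eta U$. Averaging gives $|w-u|\le\eta u<\delta u$ on $[0,T]$, and we conclude by continuity.
\end{proof}

\subsection{Small amplitudes}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Lemma~\ref{lem:ratio} applies with $k=(1+\gamma)/(1-\gamma)$. It gives
\[
\E[AU^2]\le(1+\gamma)\,\ba\,\frac{u^2}{1-\gamma^2}\le\frac{20}{19}\,\ba u^2,\qquad AU^2\ge\frac34\,\ba u^2 .
\]
Since $u'=f-\E[AU^2]$, we obtain $u'+2\ba u^2\ge\frac{18}{19}\ba u^2$, and therefore
\begin{equation}\label{eq:small1}
\int_0^te^{-2\int_s^t\ba u}\,\ba(s)u(s)^2\,\ud s\le\frac{19}{18}\,u(t).
\end{equation}
Let $|w-u|\le u/100$ on $[0,T]$ and $|\theta|\gamma\le1/19$. The function $Z=Z^\theta[w]$ solves
\[
Z'+2\ba uZ=-2\ba(w-u)Z-\ba\,Q[Z^2]-\theta B(w+Z)^2+\theta\,\E\bigl[B(2wZ+Z^2)\bigr].
\]
As long as $\|Z\|\le u/5$, the norm of the right-hand side is at most
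\[
\Bigl(0.004+0.08+\frac{1.21^2+0.444}{19}\Bigr)\ba u^2\le0.185\,\ba u^2 .
\]
By \eqref{eq:small1}, this implies $\|Z\|\le0.196\,u$. So $\|Z\|$ never reaches $u/5$, and $\theta\in\Theta_T(w)$. Formula \eqref{eq:M} then gives
\[
|M^\theta[w]|\le\Bigl(0.04+\frac{0.444}{19}\Bigr)\ba u^2\le\frac{\ba u^2}{15}.
\]
This holds on the disc of radius $1/(19\gamma)\ge20/19$. By (F1) and Cauchy's inequalities, $|M_k[w]|\le(19\gamma)^k\,\ba u^2/15$ and $M[w]=\sum_kM_k[w]$. Taking $w=u$ proves the first claim. Moreover,
\[
|M[w]-S_N[w]|\le\frac43(19\gamma)^{N+1}\,\ba u^2\le\frac{16}9(19\gamma)^{N+1}AU^2,
\]
and Lemma~\ref{lem:stab} with $\delta=1/100$ proves the second.
\end{proof}

\subsection{Lowering the amplitude}

In the rest of this section, the mixture is autonomous. We solve \eqref{eq:Z} on the whole interval $[\alpha,\beta]$, in the space of continuous functions of $\omega$. For $\theta\in[0,1]\cap\Theta_T(u)$, we set
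\[
U^\theta=u+Z^\theta[u],\qquad f^\theta=u'+\ba u^2+M^\theta[u],\qquad c^\theta=2A^\theta U^\theta .
\]
Then $A^\theta$ is nondecreasing in $\omega$ with values in $[\alpha,\beta]$. By \eqref{eq:W},
\begin{equation}\label{eq:Utheta}
(U^\theta)'+A^\theta(U^\theta)^2=f^\theta,\qquad U^\theta(0)=v,\qquad \E U^\theta=u,\qquad f^1=f.
\end{equation}

\begin{prop}\label{prop:real}
For every $T$, we have $[0,1]\subset\Theta_T(u)$. The map $\theta\mapsto M^\theta[u](t)$ is nonincreasing on $[0,1]$, so that $f^\theta\ge f\ge0$. Moreover, $U^\theta$ is positive and nonincreasing in $\omega$, $c^\theta$ is nondecreasing in $\omega$, and
\begin{equation}\label{eq:bounds}
U^\theta(t,\beta)\le u(t)\le U^\theta(t,\alpha)\le\kappa u(t),\qquad 0\le c^\theta\le2\beta u .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta\in[0,1]\cap\Theta_T(u)$ and $\omega\le\tilde\omega$. Write $a\le\tilde a$ and $V,\widetilde V$ for the values of $A^\theta$ and $U^\theta$ at these two points. From \eqref{eq:Utheta},
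\begin{align*}
(V-\widetilde V)'+a(V+\widetilde V)(V-\widetilde V)&=(\tilde a-a)\widetilde V^2,\\
(\tilde a\widetilde V-aV)'+(\tilde a\widetilde V+aV)(\tilde a\widetilde V-aV)&=(\tilde a-a)f^\theta .
\end{align*}
The first identity shows that $U^\theta$ is nonincreasing in $\omega$. The second gives $\tilde a\widetilde V-aV=(\tilde a-a)H^\theta$, where
\[
H^\theta(t,\omega,\tilde\omega)=v\,e^{-\int_0^t(aV+\tilde a\widetilde V)}+\int_0^te^{-\int_s^t(aV+\tilde a\widetilde V)}f^\theta(s)\,\ud s .
\]
Let $\mathcal P$ be the set of $\theta\in[0,1]\cap\Theta_T(u)$ such that $U^\theta>0$ and $H^\theta>0$ for all $t\le T$ and all $\omega\le\tilde\omega$. By (F1) and compactness, $\mathcal P$ is open in $[0,1]$. It contains every $\theta\in[0,1]\cap\Theta_T(u)$ for which $f^\theta\ge0$. In particular, it contains $1$.

Let $\theta\in\mathcal P$. Then $c^\theta$ is nondecreasing in $\omega$. Since $\E U^\theta=u$, we get $U^\theta(\beta)\le u\le U^\theta(\alpha)$ and $c^\theta\le c^\theta(\beta)\le2\beta u$. This gives \eqref{eq:bounds}. Differentiating \eqref{eq:Z} in $\theta$ shows that $Y=-\partial_\theta Z^\theta[u]$ solves
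\[
Y'=-Q[c^\theta Y]+Q\bigl[(U^\theta)^2B\bigr],\qquad Y(0)=0 .
\]
Let $\Phi$ be the propagator of Proposition~\ref{prop:Phi} for $c=c^\theta$. By \eqref{eq:M} and Duhamel's formula,
\[
\partial_\theta M^\theta[u](t)=\E\bigl[U^\theta(t)^2B\bigr]-\int_0^t\E\Bigl[c^\theta(t)\,\Phi(t,s)\,Q\bigl[U^\theta(s)^2B\bigr]\Bigr]\,\ud s .
\]
The function $B(\omega)=\omega-\ba$ belongs to the class $\cC$ of Section~\ref{S:sign}, and $(U^\theta)^2$ is positive and nonincreasing. By Lemma~\ref{lem:cone}, the first term is nonpositive and $Q[U^\theta(s)^2B]\in\cC$. By Proposition~\ref{prop:Phi}(i), the integrand is nonnegative. Thus $\partial_\theta M^\theta[u]\le0$ for $\theta\in\mathcal P$.

Let $\theta_*<1$ be the infimum of the $\theta$ such that $[\theta,1]\subset\mathcal P$. On $(\theta_*,1]$, we have $f^\theta\ge f^1=f$ and $0<U^\theta\le\kappa u$. By (F2), $\theta_*\in\Theta_T(u)$, and $f^{\theta_*}\ge f$ by continuity. Hence $\theta_*\in\mathcal P$. Since $\mathcal P$ is open in $[0,1]$, this forces $\theta_*=0$.
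\end{proof}

\subsection{Passing to complex amplitudes}

We now show that $M^\theta$ extends to a neighbourhood of $[0,1]$ that depends neither on time nor on the data.

\begin{prop}\label{prop:complex}
Let $\delta=10^{-3}\kappa^{-10}$. If $\operatorname{dist}(z,[0,1])\le\delta$ and $|w-u|\le\delta u$ on $[0,T]$, then $z\in\Theta_T(w)$ and $|M^z[w]|\le3\kappa^3\alpha u^2$ on $[0,T]$.
\end{prop}

\begin{proof}
Write $z=\theta+\sigma$ with $\theta\in[0,1]$ and $|\sigma|\le\delta$. Let $\Phi$ and $\Lambda$ be as in Proposition~\ref{prop:Phi} for $c=c^\theta$, and set $\tau=\alpha\int_s^tu$.

The function $V=U^\theta(\cdot,\alpha)$ satisfies $u\le V\le\kappa u$. Since $f^\theta\ge0$, it also satisfies $V'/V\ge-A^\theta(\alpha)V$. We apply this inequality to one half of the exponent of $\Lambda$, and the bound $A^\theta(\alpha)V\ge\alpha u$ to the other half. This gives
\[
\Lambda(t,s)=e^{-2\int_s^tA^\theta(\alpha)V}\le\frac{V(t)}{V(s)}\,e^{-\tau}\le\kappa\,\frac{u(t)}{u(s)}\,e^{-\tau}.
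\]
By \eqref{eq:bounds}, Proposition~\ref{prop:Phi}(ii) applies with $m=\beta u$, that is, with $I=\kappa\tau$. Hence the operator norm of $\Phi$ on functions of mean zero satisfies
\begin{equation}\label{eq:key}
\int_0^t\|\Phi(t,s)\|\,\alpha u(s)^2\,\ud s\le\kappa u(t)\int_0^\infty e^{-\tau}\Bigl(1+2\kappa\tau+\frac{\kappa^2\tau^2}2\Bigr)\ud\tau\le4\kappa^3u(t).
\end{equation}

Set $e=w-u$, $Y=Z^z[w]-Z^\theta[u]$ and $W=w+Z^z[w]=U^\theta+e+Y$. Then $\E Y=0$, $Y(0)=0$ and
\[
Y'=-Q[c^\theta Y]-Q\bigl[c^\theta e+A^\theta(e+Y)^2+\sigma BW^2\bigr].
\]
Let $\rho=1/(16\kappa^4)$. As long as $\|Y\|\le\rho u$, we have $\|W\|\le(\kappa+\delta+\rho)u\le1.07\,\kappa u$. The last bracket then has norm at most
\[
\beta u^2\bigl(2\delta+(\delta+\rho)^2+1.15\,\kappa^2\delta\bigr)\le\beta u^2\bigl(1.04\,\rho^2+3.15\,\kappa^2\delta\bigr).
\]
Since $\|Qh\|\le2\|h\|$, Duhamel's formula and \eqref{eq:key} give
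\[
\|Y\|\le8\kappa^4\bigl(1.04\,\rho^2+3.15\,\kappa^2\delta\bigr)u\le0.93\,\rho u .
\]
So $\|Y\|$ never reaches $\rho u$, and $z\in\Theta_T(w)$. Finally,
\[
|M^z[w]|\le(1+\delta)\beta\|W\|^2+\beta w^2\le3\kappa^2\beta u^2.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be as in Proposition~\ref{prop:complex}, so that $L=2/\delta$, and let $R=(1+\varrho)/(2\varrho)>1$. For $|\zeta|\le R$, the number $1-\varrho\zeta$ has positive real part and its modulus lies in $[e^{-L}/2,2]$. Hence
\[
-\frac{\log2}L\le\operatorname{Re}\psi(\zeta)\le1+\frac{\log2}L,\qquad|\operatorname{Im}\psi(\zeta)|\le\frac\pi{2L},
\]
and $\operatorname{dist}(\psi(\zeta),[0,1])<\delta$.

Let $|w-u|\le\delta u$ on $[0,T]$. By Proposition~\ref{prop:complex} and (F1), the function \eqref{eq:psi} is holomorphic near the closed disc of radius $R$, and at time $t$ it is bounded there by $3\kappa^3\alpha u(t)^2$. Its value at $\zeta=1$ is $M[w]$. Cauchy's inequalities give
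\[
\bigl|M[w]-S_{N,L}[w]\bigr|\le\frac{3\kappa^3}{R-1}\,R^{-N}\alpha u^2 .
\]
For $w=u$, this is the first claim. By Lemma~\ref{lem:ratio}, $\alpha u^2\le\kappa^2AU^2$. Lemma~\ref{lem:stab} therefore applies with $\varepsilon=3\kappa^5R^{-N}/(R-1)$ as soon as $2\varepsilon<\delta$, and this proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
By Proposition~\ref{prop:real}, $M[u]\le M^0[u]=0$. The lower bound is the Cauchy--Schwarz inequality $u^2\le\E[AU^2]\,\E[1/A]$.

Let $\widetilde U$ solve \eqref{eq:U} with the second set of data. By Proposition~\ref{prop:real} with $\theta=1$, the function $c=A(U+\widetilde U)$ is nondecreasing in $\omega$. Set $e=\tilde u-u$ and $Y=Q[\widetilde U-U]$. Then $Y'=-Q[cY]-e\,Qc$ and $Y(0)=0$. Since $e(t)=0$,
\[
M[\tilde u](t)-M[u](t)=\E[c(t)Y(t)]=-\int_0^t\E\bigl[c(t)\,\Phi(t,s)\,Qc(s)\bigr]\,e(s)\,\ud s .
\]
As $Qc(s)\in\cC$, the expectation in the integral is nonnegative by Proposition~\ref{prop:Phi}(i).
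\end{proof}

\section{Linear equations that preserve one sign change}\label{S:sign}

This section does not rely on the previous ones. Let $\nu$ be any probability measure on $[\alpha,\beta]$, and define
\[
\cC=\bigl\{h\in C([\alpha,\beta],\R):\ \E h=0\ \text{ and }\ h^-\text{ is nonincreasing}\bigr\}.
\]
This class is closed under uniform limits, and it contains $Qg$ for every continuous nondecreasing $g$. Up to a change of sign, the following lemma is the induction step in the proof of \citet[Theorem 3.4]{AAS25}. We include its short proof.

\begin{lemma}\label{lem:cone}
Let $h\in\cC$, and let $g$ be continuous and nonincreasing. Then $\E[gh]\le0$. If moreover $g\ge0$, then $Q[gh]\in\cC$.
\end{lemma}

\begin{proof}
Since $h^-$ is nonincreasing, there is $\omega_0\in[\alpha,\beta]$ such that $h<0$ on $[\alpha,\omega_0)$ and $h\ge0$ on $(\omega_0,\beta]$. Then $(g-g(\omega_0))h\le0$ everywhere, and $\E h=0$ gives $\E[gh]\le0$. Let $g\ge0$ and $k=-\E[gh]\ge0$. Then $(Q[gh])^-=(gh^--k)^+$, which is nonincreasing.
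\end{proof}

\begin{prop}\label{prop:Phi}
Let $c$ be real and continuous on $[0,T]\times[\alpha,\beta]$, and nondecreasing in $\omega$. For $s\le t$ and a continuous $h$ with $\E h=0$, let $\Phi(t,s)h$ be the value at time $t$ of the solution of
\[
V'=-Q[cV],\qquad V(s)=h .
\]
Set $\Lambda(t,s)=\exp\bigl(-\int_s^tc(r,\alpha)\,\ud r\bigr)$.
\begin{enumerate}
\item[(i)] If $h\in\cC$, then $\Phi(t,s)h\in\cC$, and
\[
\E[c(t)\,\Phi(t,s)h]\ge0,\qquad \E|\Phi(t,s)h|\le\Lambda(t,s)\,\E|h| .
\]
\item[(ii)] Assume that $0\le c(r,\omega)\le2m(r)$ with $m$ continuous, and set $I=\int_s^tm$. Then, for every continuous complex $h$ with $\E h=0$,
\[
\|\Phi(t,s)h\|\le\Lambda(t,s)\Bigl(1+2I+\frac{I^2}2\Bigr)\|h\| .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma(t,s)=\exp(-\int_s^tc)$, which is a function of $\omega$ with $0<\Gamma(t,s)\le\Lambda(t,s)$. Let $V(t)=\Phi(t,s)h$ and $\varphi=\E[cV]$. Then $\E V=0$ and $V'=-cV+\varphi$, so that
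\begin{equation}\label{eq:duh}
V(t)=\Gamma(t,s)h+\int_s^t\Gamma(t,r)\,\varphi(r)\,\ud r .
\end{equation}

(i) On functions of mean zero, a step of size $\Delta$ of the explicit Euler scheme is the map $h\mapsto Q[(1-\Delta c(r))h]$. For small $\Delta$, the factor $1-\Delta c(r)$ is positive and nonincreasing, so this map preserves $\cC$ by Lemma~\ref{lem:cone}. The scheme converges uniformly, and thus $V(t)\in\cC$. Lemma~\ref{lem:cone} with $g=-c(t)$ gives $\varphi(t)\ge0$. By \eqref{eq:duh}, we deduce $V(t)^-\le\Lambda(t,s)h^-$. Since $V(t)$ and $h$ have mean zero,
\[
\E|V(t)|=2\,\E V(t)^-\le\Lambda(t,s)\,\E|h| .
\]

(ii) Let $X(t)=\Gamma(t,s)h$ and $y=\E X$, so that $|y(t)|\le\|X(t)\|\le\Lambda(t,s)\|h\|$. We have $(QX)'=-Q[c\,QX]-y\,Qc$ and $QX(s)=h$. Therefore
\[
V(t)=QX(t)+\int_s^ty(r)\,\Phi(t,r)\,Qc(r)\,\ud r .
\]
Here $Qc(r)\in\cC$, and $\E|Qc(r)|\le m(r)$ because $c(r)$ takes its values in $[0,2m(r)]$. Using (i) and the identity $\Lambda(t,r)\Lambda(r,s)=\Lambda(t,s)$, we obtain
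\[
\E|V(t)|\le\Lambda(t,s)(2+I)\|h\| .
\]
Finally, $|\varphi|=|\E[(c-m)V]|\le m\,\E|V|$. Inserting these bounds in \eqref{eq:duh} gives the claim.
\end{proof}

\appendix

\section{Reduction to mixtures}\label{A:young}

\begin{proof}[Proof of Lemma~\ref{lem:young}]
Let $\cK$ be the set of $\omega\in L^\infty(\R_+)$ with $\alpha\le\omega\le\beta$, endowed with the weak-$*$ topology. It is compact and metrizable. The function
\[
A(t,\omega)=\limsup_{j\to\infty}\ j\int_t^{t+1/j}\omega
\]
is jointly measurable, and $A(\cdot,\omega)=\omega$ almost everywhere. The maps $x\mapsto a_n(\cdot,x)\in\cK$ are measurable by Fubini's theorem.

We use the compactness theorem for Young measures with values in a compact metric space, see \citet{V90}. It provides a subsequence and a measurable family of probability measures $(\nu_x)$ on $\cK$ such that
\[
F(x,a_n(\cdot,x))\rightharpoonup\int_{\cK}F(x,\omega)\,\nu_x(\ud\omega)\quad\text{weakly-$*$ in }L^\infty(\Omega),
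\]
for every bounded $F$ that is measurable in $x$ and continuous in $\omega$.

We apply this to $F(x,\omega)=U(t,\omega)$, where $U$ solves \eqref{eq:U} with the data $f(\cdot,x)$ and $v(x)$. This function is bounded, and it is measurable in $x$ by Picard iteration. To check continuity, let $\omega_j\to\omega$. The functions $U(\cdot,\omega_j)$ are uniformly Lipschitz on $[0,t]$. Any uniform limit of a subsequence solves the integrated form of \eqref{eq:U} with coefficient $\omega$, and so it equals $U(\cdot,\omega)$. If the $a_n$ do not depend on time, the same argument applies with $\cK=[\alpha,\beta]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abi Jaber et al.(2025)]{AAS25}
E.~Abi Jaber, A.~Alfonsi, and G.~Szulda. Weak solutions of stochastic Volterra equations in convex domains with general kernels. arXiv preprint, 2025.

\bibitem[Alfonsi(2025)]{Al25}
A.~Alfonsi. Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation. \emph{Stochastic Process. Appl.}, 181, 2025.

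\bibitem[Amirat et al.(1989)]{AHZ89}
Y.~Amirat, K.~Hamdache, and A.~Ziani. Homog\'en\'eisation d'\'equations hyperboliques du premier ordre et application aux \'ecoulements miscibles en milieu poreux. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 6:397--417, 1989.

\bibitem[Antoni\'c(1993)]{An93}
N.~Antoni\'c. Memory effects in homogenisation: linear second-order equations. \emph{Arch. Rational Mech. Anal.}, 125:1--24, 1993.

\bibitem[Antoni\'c and Lazar(2001)]{AL01}
N.~Antoni\'c and M.~Lazar. Computation of power series expansions in homogenisation of nonlinear equations. In \emph{Applied Mathematics and Computation (Dubrovnik, 1999)}. University of Zagreb, 2001.

\bibitem[Barvinok(2016)]{Ba16}
A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem[D\'iaz et al.(2019)]{DGSZ19}
J.~I. D\'iaz, D.~G\'omez-Castro, T.~A. Shaposhnikova, and M.~N. Zubova. A nonlocal memory strange term arising in the critical scale homogenization of diffusion equations with dynamic boundary conditions. \emph{Electron. J. Differential Equations}, 2019(77):1--13, 2019.

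\bibitem[Hardy(1949)]{H49}
G.~H. Hardy. \emph{Divergent Series}. Clarendon Press, 1949.

\bibitem[Hutridurga et al.(2020)]{HMS20}
H.~Hutridurga, O.~Mula, and F.~Salvarani. Homogenization in the energy variable for a neutron transport model. \emph{Asymptot. Anal.}, 117:1--25, 2020.

\bibitem[Kaluza(1928)]{K28}
T.~Kaluza. \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.}, 28:161--170, 1928.

\bibitem[Mascarenhas(1984)]{M84}
M.~L. Mascarenhas. A linear homogenization problem with time dependent coefficient. \emph{Trans. Amer. Math. Soc.}, 281:179--195, 1984.

\bibitem[Tartar(1989)]{T89}
L.~Tartar. Nonlocal effects induced by homogenization. In \emph{Partial Differential Equations and the Calculus of Variations, Vol.~II}, pages 925--938. Birkh\"auser, 1989.

\bibitem[Tartar(1990)]{T90}
L.~Tartar. Memory effects and homogenization. \emph{Arch. Rational Mech. Anal.}, 111:121--133, 1990.

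\bibitem[Tartar(2009)]{T09}
L.~Tartar. \emph{The General Theory of Homogenization: A Personalized Introduction}. Springer, 2009.

\bibitem[Valadier(1990)]{V90}
M.~Valadier. Young measures. In \emph{Methods of Nonconvex Analysis}, Lecture Notes in Math. 1446, pages 152--188. Springer, 1990.

\bibitem[Zwanzig(1960)]{Z60}
R.~Zwanzig. Ensemble method in the theory of irreversibility. \emph{J. Chem. Phys.}, 33:1338--1341, 1960.

\end{thebibliography}

\end{document}
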